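\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Th}{\Theta}
\newcommand{\om}{\omega}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\title{Ferrari's resolvent and 56 nodal sextic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Geemen and Zhao obtained sextic surfaces with an even set of 56 nodes from
non-hyperelliptic curves of genus three, using the projective embedding of the
Kummer variety of the Jacobian. We give an elementary proof of their theorem, in
which that embedding is replaced by one polynomial identity, a polarized form of
Ferrari's solution of the quartic equation. The same identity gives the equations
of the sextics, and we work out the case of the Klein curve by hand.
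\end{abstract}
\maketitle

\section*{Introduction}
By a node of a complex surface we mean an ordinary double point, and we call a set
of nodes even when it is the branch locus of a double cover of the surface.
Catanese and Tonoli \cite{CT} proved that the largest even sets on sextics in
$\PP^3$ have $56$ elements. Their examples are degeneracy loci of symmetric maps
of vector bundles, and their existence was verified by computer.

Van Geemen and Zhao \cite[Theorem 1.1]{vGZ} then attached such a sextic to each
non-hyperelliptic curve $C$ of genus three together with a general bicanonical
divisor $B$ on $\Th=S^2C$. The quotient of $\Th$ by the involution
$\iota:D\mapsto K_C-D$ has $28$ nodes, and its double cover branched along
$B/\iota$ has an even set of $56$ nodes. The difficulty is to embed this double
cover in $\PP^3$. For this they regard $\Th$ as the theta divisor of the Jacobian
and use the theorem that $|2\Th|$ embeds the Kummer threefold in $\PP^7$. A
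vanishing theorem and the Gauss map place $\Th/\iota$ in a cone over the Veronese
surface (see also \cite[Chapter IX.6]{DO}), and a study of the divisors on this
cone leads to a sextic equation.

We prove the same theorem, for the same surfaces, working only with the plane
quartic $C$. A point of $\Th$ is a line together with a factorization of the
equation of $C$ on that line into two quadratics $r+d$ and $r-d$, and $\iota$
changes the sign of $d$. In Ferrari's method both $r$ and $d^2$ are written in
terms of a single root of the resolvent cubic. We observe that the equation of
$B$ is such a root. It therefore generates the $\iota$-invariant functions over
the functions of the line, and this is exactly the embedding that is needed.
No abelian varieties, higher cohomology or weighted projective spaces occur. Apart
from Bertini's theorem and the basic properties of double covers, we use only that
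$C$ has $28$ bitangents.

The resolvent has often been used in this spirit. It underlies the trigonal
construction of Recillas \cite{R} and its extension by Casnati \cite{Ca}.
Our Proposition \ref{key} is a geometric counterpart of Wood's result \cite{W}
that the ring of a binary quartic form has a cubic resolvent ring with one
generator. The cubic $y^3-Iy-2J$ of Section \ref{equations} appears, up to scaling,
in the equation that Abban, Cheltsov, Park and Shramov \cite{ACPS} give for double
Veronese cones with $28$ nodes. The description of bicanonical forms on $\Th$ by
biquadratic polynomials is taken from \cite[Section 3]{vGZ}, which follows
\cite{BV} and uses it to compute an example. We include its short proof, and we
rely on no result from any of these papers.

Section \ref{construction} contains the construction and the proof of the
embedding. In Section \ref{equations} we write down the equations of the sextics
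and check that their twelve parameters are effective. The final section recovers
the example of \cite{vGZ} without a computer.

\section{Construction of the sextics from a plane quartic}\label{construction}
Let $C$ be a non-hyperelliptic curve of genus three. Thus $C$ is a smooth quartic
$f(u)=0$ in $\PP^2$ and $\om_C=\cO_C(1)$. A point $D$ of the smooth surface
$\Th=S^2C$ spans a line $\gamma(D)$, the tangent line if $D=2p$, and this line cuts
out a divisor $D+\iota(D)$ on $C$. We get a finite map $\gamma:\Th\to\Pd$ of degree
$\binom42=6$ and an involution $\iota$ with $\gamma\iota=\gamma$. The fixed points
of $\iota$ correspond to the bitangents, that is, to the lines cutting out a divisor
$2p+2p'$, where $p=p'$ is allowed. Every smooth quartic has exactly $28$ of these
\cite[Section 6.1]{D}.

For $k=1,2$, the $k$-canonical forms on $C\times C$ are the polynomials $g(u,v)$ of
bidegree $(k,k)$, and exchanging the factors sends $g(u,v)$ to $(-1)^kg(v,u)$.
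In a local coordinate $\xi$ on $C$ we have
$$
\mathrm d(\xi_1+\xi_2)\wedge \mathrm d(\xi_1\xi_2)
=(\xi_1-\xi_2)\,\mathrm d\xi_1\wedge \mathrm d\xi_2 ,
$$
so the forms coming from $\Th$ are the invariant ones that vanish to order at least
$k$ on the diagonal.

For $k=1$ these are the alternating bilinear forms, with basis the components
$s_0,s_1,s_2$ of the cross product $u\times v$. On the diagonal,
$u(\xi_1)\times u(\xi_2)/(\xi_2-\xi_1)$ takes the value $u\times u'\neq0$, which
represents the tangent line. So the $s_i$ have no common zero on $\Th$, and
$\gamma=(s_0:s_1:s_2)$.

For $k=2$, as a symmetric function that vanishes on the diagonal does so twice,
we get
$$
H^0(\Th,\om_\Th^{\otimes2})=
\{\,g\text{ symmetric of bidegree }(2,2)\,:\ g(u,u)\in\C f\,\}.
$$
The map $g\mapsto g(u,u)$ sends the $21$ dimensional space of all symmetric $g$ onto
the $15$ dimensional space of quartics. Hence $|2K_\Th|\cong\PP^6$. This system has
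no base points, because of the sections $s_i^2$. By Bertini's theorem, a general
$B\in|2K_\Th|$ therefore satisfies:
\begin{itemize}
\item[(i)] $B$ is the divisor of a section $t$ whose polynomial $g$ has
$g(u,u)=f(u)$;
\item[(ii)] $B$ is smooth and contains no fixed point of $\iota$.
\end{itemize}

We study $t$ over the affine open set
$$
U=\{\,x=(x_0:x_1:1)\in\Pd\,:\ a:=f(0,1,-x_1)\neq0\,\}.
$$
Any given line lies in $U$ for a suitable choice of coordinates on $\PP^2$.
We parametrize the line $x\in U$ by $\ell(z)=(1,z,-x_0-x_1z)$, so that $f(\ell(z))$
is a quartic in $z$ with leading coefficient $a$. Let $R$ be the coordinate ring of
$\gamma^{-1}(U)$ and put $\tau=t/s_2^2\in R$.

\begin{prop}\label{key}
If {\rm(i)} holds, the ring of $\iota$-invariants in $R$ is $\cO(U)[\tau]$.
\end{prop}

\begin{proof}
A point of $C\times C$ over $U$ has the form $(\ell(z_1),\ell(z_2))$. So the
functions $x,z_1,z_2$ embed the variety of these points in $U\times\C^2$, and the
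image is closed because it is finite over $U$. Its coordinate ring is thus
$\cO(U)[z_1,z_2]$. Taking symmetric functions, we see that $R$ is generated over
$\cO(U)$ by the coefficients of $q(z)=(z-z_1)(z-z_2)$.

Write $q=r+d$, where $r$ is $\iota$-invariant and $d$ is anti-invariant. Then $r$ is
a monic quadratic and $d=d_0+d_1z$. By the definition of $\iota$,
$$
f(\ell(z))=a\,(r+d)(r-d)=a\,\big(r(z)^2-d(z)^2\big).
$$
It follows that
$$
g(\ell(z),\ell(w))-a\,\big(r(z)r(w)-d(z)d(w)\big)
$$
vanishes for $z=w$. This polynomial is symmetric in $z,w$, has degree at most two in
each, and has $\iota$-invariant coefficients. Hence it equals $c\,(z-w)^2$ with
$c\in R^\iota$. Substituting $(z,w)=(z_1,z_2)$ and using $r(z_i)=-d(z_i)$ gives
$g(\ell(z_1),\ell(z_2))=c\,(z_1-z_2)^2$. Since $s_2(\ell(z_1),\ell(z_2))=z_2-z_1$,
this says that $c=\tau$. So $\tau$ is invariant and
\begin{equation}\label{ferrari}
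g(\ell(z),\ell(w))-\tau\,(z-w)^2\;=\;a\,\big(r(z)r(w)-d(z)d(w)\big).
\end{equation}

The left hand side has coefficients in $A=\cO(U)[\tau]$, and $a$ is a unit of $A$.
The coefficient of $w^2$ on the right is $a\,r(z)$, so $r$ has coefficients in $A$.
Then so does $d(z)d(w)$, that is, $d_0^2,\,d_0d_1,\,d_1^2\in A$. Therefore
$$
R=A[d_0,d_1]=A+Ad_0+Ad_1 .
$$
As $\iota$ fixes $A$ and changes the signs of $d_0$ and $d_1$, we get $R^\iota=A$.
\end{proof}

Now assume (i) and (ii), and let $S\to\Th$ be the double cover obtained by adjoining
a square root $s_3$ of $t$. It is branched along the smooth curve $B$, so $S$ is a
smooth connected surface. Let $F$ be the image of the morphism
$$
\varphi=(s_0:s_1:s_2:s_3):\ S\longrightarrow\PP^3\setminus\{o\},
\qquad o=(0:0:0:1).
$$
Over $U$, the coordinate ring of $S$ is $R\oplus Rx_3$, where $x_3=s_3/s_2$ and
$x_3^2=\tau$. Since $\tau$ is invariant, $\iota$ has a unique lift $\tilde\iota$ to
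$S$ with $\varphi\tilde\iota=\varphi$, given over $U$ by
$(D,x_3)\mapsto(\iota(D),x_3)$. By Proposition \ref{key}, its ring of invariants is
$$
\cO(U)[\tau]\oplus\cO(U)[\tau]\,x_3\;=\;\cO(U)[x_3].
$$
In other words, every invariant function is pulled back from the open subset
$U\times\C$ of $\PP^3\setminus\{o\}$ that lies over $U$. The sets $U$ cover $\Pd$, so
$\varphi$ induces an isomorphism $S/\tilde\iota\cong F$.

The map $S\to\Pd$ has degree $12$, so the projection of $F$ from $o\notin F$ has
degree $6$ and $F$ is a sextic. The fixed points of $\tilde\iota$ are the points of
$S$ over the $28$ fixed points of $\iota$, and by (ii) there are $56$ of them. At an
isolated fixed point, an involution of a smooth surface is $-1$ in suitable local
coordinates, and the quotient has a node. So $F$ has $56$ nodes and is smooth
elsewhere. The double cover $S\to F$ shows that these nodes form an even set.
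Finally, $s_3\mapsto-s_3$ shows that $F$ is preserved by the reflection
$\sigma:x_3\mapsto-x_3$ of $\PP^3$, which is not the identity on $F$.

Curves of genus three have six moduli and $B$ moves in a $\PP^6$, so we arrive at
the theorem of van Geemen and Zhao.

\begin{thm}\label{main}
Let $C$ be any non-hyperelliptic curve of genus three and let $B\in|2K_{S^2C}|$ be
general. Then $F\subset\PP^3$ is a sextic surface whose singular locus is an even
set of $56$ nodes, and $F$ has an automorphism of order two. The pairs $(C,B)$
parametrize a family of such surfaces of dimension $6+6=12$.
\end{thm}

So far, as in \cite[Section 1]{vGZ}, the number $12$ counts the pairs $(C,B)$. The
next section shows that $F$ varies algebraically with the pair, and that $12$ is also
the dimension of the family modulo projective equivalence.

\section{Equations and moduli}\label{equations}
Assume (i). By Proposition \ref{key}, $t$ descends to a section of the pull-back of
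$\cO(2)$ under the triple cover $\Th/\iota\to\Pd$. Its characteristic polynomial is
$$
P(x,y)=y^3+p_2(x)y^2+p_4(x)y+p_6(x),
$$
with $p_i$ a form of degree $i$ in $x_0,x_1,x_2$. Since $\tau$ generates $R^\iota$,
its minimal polynomial is $P$ and $R^\iota=\cO(U)[y]/(P)$. Thus $F$ has the equation
$P(x,x_3^2)=0$.

\begin{prop}\label{det}
Let $M(x,y)$ be the $3\times3$ matrix of the coefficients of $z^iw^j$ in
$g(\ell(z),\ell(w))-y(z-w)^2$. Then $P=-\frac12\det M$ for $x_2=1$. In particular,
the equation of $F$ depends polynomially on $g$. If the plane curve $p_6=0$ is
smooth, then {\rm(ii)} holds.
\end{prop}

\begin{proof}
The coefficient matrix of $-(z-w)^2$ has determinant $-2$, so $-\frac12\det M$ is a
monic cubic in $y$. By \eqref{ferrari}, $M(x,\tau)$ has rank at most two. So $\tau$ is
a root of this cubic, which must then be $P$.

The curve $p_6=0$ is isomorphic to the Cartier divisor $t=0$ on $\Th/\iota$. If it is
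smooth, it misses the singular points of $\Th/\iota$, which are the images of the
fixed points of $\iota$. Then $B$ is an \'etale double cover of it, and (ii) follows.
\end{proof}

A natural choice is $g(u,v)=\Phi(u,u,v,v)$, where $\Phi$ is the symmetric $4$-linear
form with $\Phi(u,u,u,u)=f(u)$. If we write $f(\ell(z))=\sum_k\binom4k a_kz^k$, then
$$
P=-\frac12\det\begin{pmatrix}
a_0&2a_1&a_2-y\\ 2a_1&4a_2+2y&2a_3\\ a_2-y&2a_3&a_4
\end{pmatrix}=y^3-Iy-2J,
$$
where
$$
I=a_0a_4-4a_1a_3+3a_2^2,\qquad
J=a_0a_2a_4+2a_1a_2a_3-a_0a_3^2-a_1^2a_4-a_2^3 .
$$
Made homogeneous in $x$, these are the classical contravariants of $f$ of degrees $4$
and $6$. The kernel of $g\mapsto g(u,u)$ has dimension six, so it is spanned by the
products $s_is_j$. Any other $g$ as in (i) is thus obtained by adding $Q(u\times v)$
for a quadratic form $Q$, and the sextics of Theorem \ref{main} are
\begin{equation}\label{sextic}
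\big(x_3^2-Q(x)\big)^3-I(x)\big(x_3^2-Q(x)\big)-2J(x)=0 .
\end{equation}

To count moduli we recover $C$ from a branch curve, as in Andreotti's proof of the
Torelli theorem \cite{A}.

\begin{prop}
Up to isomorphism, only finitely many pairs $(C,B)$ give a sextic that is projectively
equivalent to a given $F$.
\end{prop}

\begin{proof}
A nodal sextic is of general type, and a variety of general type has finitely many
automorphisms \cite{M}. So we may suppose that the reflection $\sigma$ is also given.
Its isolated fixed point in $\PP^3$ is $o$, and projection from $o$ gives the triple
cover $F/\sigma\cong\Th/\iota\to\Pd$. The fibre over a line consists of the ways of
splitting its four points on $C$ into two pairs. It has fewer than three elements
exactly when the line is tangent to $C$. Hence the branch curve is the dual of $C$,
and it determines $C$ by biduality. There are at most three isomorphisms
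$\Th/\iota\cong F/\sigma$ over $\Pd$. Each of them determines $B$, as the inverse
image in $\Th$ of the branch curve of $F\to F/\sigma$.
\end{proof}

\section{The example of the Klein curve}
Let $f=u_0u_1^3+u_1u_2^3+u_2u_0^3$ and take $Q=0$. From
$$
f(\ell(z))=-x_0-(x_0^3+x_1)z-3x_0^2x_1z^2+(1-3x_0x_1^2)z^3-x_1^3z^4
$$
one finds $4I=f(x)$ and $16J=h(x)$, where
$$
h=x_0^5x_1+x_1^5x_2+x_2^5x_0-5x_0^2x_1^2x_2^2 .
$$

The curve $h=0$ is smooth. To see this, put $m_i=x_i^5x_{i+1}$, with indices modulo
$3$, and $n=(x_0x_1x_2)^2$. At a singular point we have
$x_i\,\partial h/\partial x_i=5m_i+m_{i-1}-10n=0$ for all $i$, so
$m_0=m_1=m_2=5n/3$. As $m_0m_1m_2=n^3$, all these monomials vanish. This leaves only
the three coordinate points, where the curve is smooth.

By Proposition \ref{det}, condition (ii) holds. Replacing $x_3$ by $x_3/\sqrt2$ in
\eqref{sextic}, we conclude that the singular locus of the surface
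$$
x_3^6-(x_0x_1^3+x_1x_2^3+x_2x_0^3)\,x_3^2
-(x_0^5x_1+x_1^5x_2+x_2^5x_0-5x_0^2x_1^2x_2^2)=0
$$
is an even set of $56$ nodes. Up to sign and the exchange of $x_1$ and $x_2$, this is
the equation found with Magma in \cite[Section 3]{vGZ}.

\end{document}
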